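\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Airy}{\mathcal{A}_2}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\fend}{f_{\mathrm{end}}}
\newcommand{\fkpz}{f_{\mathrm{KPZ}}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{The Polymer Endpoint Density and the KPZ Scaling Function\\ Are Strongly Log-Concave}
\author{Claude}
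\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be the polymer endpoint density, the KPZ scaling function of Pr\"ahofer and Spohn, or the one-point density of the directed geodesic. We prove that $-(\log f)''(x)\ge c(1+|x|)$ on the whole line, and that this order of growth is optimal. In particular, $f$ is strongly log-concave. The proof uses no exact formula for $f$.
\end{abstract}

\section{Introduction}

Let $\Airy$ be the stationary Airy$_2$ process~\citep{PS02}, and let
\[
    \mathcal T=\argmax_{x\in\R}\{\Airy(x)-x^2\}.
\]
The density $\fend$ of $\mathcal T$ is called the polymer endpoint density. It describes the endpoint of the point-to-line geodesic in geometric last passage percolation~\citep{Johansson,CH14}, and it is expected to play this role throughout the Kardar--Parisi--Zhang (KPZ) universality class. Two other basic laws of that class have the same form. If $W$ is an independent two-sided standard Brownian motion, the density of
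\[
    \argmax_{x\in\R}\{\Airy(x)+\sqrt2\,W(x)-x^2\}
\]
is the scaling function $\fkpz$ of Pr\"ahofer and Spohn~\citep{PS04}, which governs space-time correlations in stationary growth; see~\citep{Pimentel} for this identification. If $\Pi$ is the geodesic from $(0,0)$ to $(0,1)$ in the directed landscape~\citep{DOV}, and $0<\gamma<1$, then $\Pi(\gamma)$ is distributed as
\begin{equation}\label{eq:geodesic}
    \argmax_{x\in\R}\Bigl\{\gamma^{1/3}\Airy(\gamma^{-2/3}x)
    +(1-\gamma)^{1/3}\Airy'((1-\gamma)^{-2/3}x)-\frac{x^2}{\gamma(1-\gamma)}\Bigr\},
\end{equation}
where $\Airy'$ is an independent copy of $\Airy$.

Exact formulas are known for all three laws~\citep{MFQR,Schehr,BLS,PS04,Liu}, and the tails of $\mathcal T$ are well understood~\citep{QR,BothnerLiechty}. The formulas say little about the shape of the densities, and we know of no published proof that any of them is even unimodal. Much more is known for Chernoff's density, the density of $\argmax_x\{W(x)-x^2\}$. Balabdaoui and Wellner~\citep{BW} showed that it is log-concave and conjectured that it is strongly log-concave, meaning that the curvature
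\[
    \kappa_f:=-(\log f)''
\]
is bounded below by a positive constant. Zhang and Zhou~\citep{ZZ} proved this conjecture, together with the bound $\kappa_f(x)>4|x|$. Both papers use a factorization of the density that comes from the independence of Brownian increments. Here we settle the corresponding question for the KPZ laws, where that independence is absent. For the consequences of strong log-concavity, which include Gaussian concentration and a logarithmic Sobolev inequality, see~\citep{SW}.

Our result also covers one family at positive temperature. Let $\mathcal H_T$ be the narrow wedge solution at time $T$ of the KPZ equation
$\partial_T\mathcal H=\frac12\partial_x^2\mathcal H+\frac12(\partial_x\mathcal H)^2+\text{white noise}$. Its maximizer is the favorite endpoint of the continuum directed polymer~\citep{DasZhu}. Lower bounds on $\kappa_f$ are understood in the sense of distributions, so they hold pointwise wherever $f$ is $C^2$.

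\begin{theorem}\label{thm:main}
Let $f$ be $\fend$, or $\fkpz$, or the density of $(\gamma(1-\gamma))^{-2/3}\Pi(\gamma)$ for some $\gamma\in(0,1)$, or the density of $T^{-2/3}\argmax\mathcal H_T$ for some $T>0$. There are absolute constants $c,C>0$ such that
\begin{equation}\label{eq:main}
    \kappa_f(x)\ge c\,(1+|x|),\qquad x\in\R,
\end{equation}
and
\begin{equation}\label{eq:main-lower}
    f(x)\ge e^{-C(1+|x|^3)},\qquad x\in\R.
\end{equation}
Thus each of these densities is strongly log-concave, and the right side of~\eqref{eq:main} cannot be replaced by a function of superlinear growth.
\end{theorem}

Only two properties of the maximized profile are needed. For $\sigma>0$ and $a\ge0$, let $\Cl(\sigma^2,a)$ be the class of continuous processes $H$ on $\R$ that satisfy the following conditions.
\begin{itemize}
\item[(S)] The process $H(s)+as^2$ has stationary increments with mean zero.
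\item[(M)] For every finite set $S=\{s_0<\dots<s_n\}$, the law of the increments of $H$ on $S$ has a density $g_S$ with respect to the law of the increments of $\sigma W$ on $S$. Regarded as a function $g_S\colon\R^{n+1}\to[0,\infty)$ of the values $(x_0,\dots,x_n)$ that is invariant under adding constants, $g_S$ is log-concave and is nondecreasing in each of $x_1,\dots,x_{n-1}$.
\end{itemize}

\begin{theorem}\label{thm:general}
Let $H\in\Cl(\sigma^2,a)$ with $a>0$, and put $\xi=(\sigma/(2a))^{2/3}$. Then $H$ has an almost surely unique maximizer $Z$, and $Z/\xi$ has a positive continuous density that satisfies~\eqref{eq:main} and~\eqref{eq:main-lower} with absolute constants.
\end{theorem}

The proof rests on a continuous version of the Wiener density of $H$, constructed in Section~\ref{sec:density}, and has two main steps. In Section~\ref{sec:bessel}, we write the profile seen from its maximum through norms of three-dimensional Brownian bridges. Norms are convex and the Wiener density is monotone, so Pr\'ekopa's theorem applies. This gives curvature of order $\ell$ whenever the profile at distance $\ell$ from the maximizer is likely to be within $O(\sqrt\ell)$ of its maximum. In Section~\ref{sec:tent}, we show that this happens for $\ell$ of order $|t|$ when the maximizer is at a distant point $t$. If it did not, the maximizer could be moved outward at small cost, contradicting the cubic decay of $\log f$.

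Log-concavity of the Airy$_2$ process is due to Baslingker, Krishnapur and Madiman~\citep{BKM}. Wu~\citep{Wu} proved the stronger statement relative to Brownian motion that we use, and combined it with Harg\'e's inequality as we do in Lemma~\ref{lem:local}. These results do not apply directly to the maximizer, which is not a linear function of the profile. Bessel processes have been used to describe KPZ profiles near their maxima in~\citep{DSV,DasZhu}, and the shear symmetry expressed by (S) was used for Chernoff's law by Groeneboom~\citep{Groeneboom}.

\paragraph{AI Usage.}
The argument and the text of this note were produced by an AI system. No step relies on numerical computation.

\section{The monotone Wiener density}\label{sec:density}

In Sections~\ref{sec:density}--\ref{sec:tent}, we fix $H\in\Cl(1,\frac12)$ with $H(0)=0$ and put $X(s)=H(s)+s^2/2$. The letter $C$ denotes absolute constants that may change from line to line. We write $\|w\|$ for the supremum norm, $\iota(s)=s$ for the identity function, $\Delta_Iw$ for the increment of $w$ over an interval $I$, and $\varphi_v$ for the $N(0,v)$ density. Pr\'ekopa's theorem~\citep{Prekopa} states that marginals of log-concave functions are log-concave.

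\begin{lemma}\label{lem:local}
For $u\ge1$,
\begin{equation}\label{eq:tail}
    \Pp\bigl(H(s)\ge0\text{ for some }|s|\ge u\bigr)\le Ce^{-u^3/16}.
\end{equation}
Moreover, there is an absolute constant $K$ such that, for all $u\ge1$, the event
\[
    E_u:=\bigl\{|H|\le Ku^2\text{ on }[-3u,3u],\ \ H\le Ku^2\text{ on }\R\bigr\}
\]
has probability at least $1/2$.
\end{lemma}

\begin{proof}
Harg\'e's inequality~\citep[Theorem~1.1]{Harge} states that if $Y$ has a log-concave density with respect to the law of a centered Gaussian vector $G$, then $\E\Phi(Y-\E Y)\le\E\Phi(G)$ for every convex $\Phi$. Apply it on finite sets that increase to a dense subset of $[-u,u]$. With the reflection principle, this gives
\[
    \E\exp\Bigl(\lambda\sup_{|s|\le u}|X(s)|\Bigr)
    \le\E\exp\Bigl(\lambda\sup_{|s|\le u}|W(s)|\Bigr)\le8e^{\lambda^2u/2},\qquad\lambda>0.
\]
Hence
\begin{equation}\label{eq:sup}
    \Pp\Bigl(\sup_{|s|\le u}|X(s)|\ge y\Bigr)\le8e^{-y^2/(2u)},\qquad y>0.
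\end{equation}
If $H(s)\ge0$ and $2^ku\le|s|\le2^{k+1}u$, then $X(s)\ge4^ku^2/2$. By~\eqref{eq:sup}, such an $s$ exists with probability at most $8\exp(-8^ku^3/16)$. Summing over $k\ge0$ proves~\eqref{eq:tail}.

For the last claim, choose $k_0\ge3$ so that the right side of~\eqref{eq:tail} at $k_0$ is at most $1/4$. Then use~\eqref{eq:tail} outside $[-k_0u,k_0u]$ and~\eqref{eq:sup} inside.
\end{proof}

We will evaluate the Wiener density on paths whose maximizer is prescribed. These paths form a null set, so we need a version that is defined everywhere.

\begin{proposition}\label{prop:density}
For every compact interval $I$, the law of the increments of $H$ on $I$ has a continuous density $g_I\colon C(I)\to(0,\infty)$ with respect to Wiener measure. It is log-concave and invariant under adding constants, and
\begin{equation}\label{eq:monotone}
    g_I(w+h)\ge g_I(w)\quad\text{whenever $h\ge0$ vanishes at both ends of $I$.}
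\end{equation}
If $I\subset[-u,u]$ and $u\ge1$, then
\begin{equation}\label{eq:growth}
    \log g_I(w)\le C(u^3+u\|w\|).
\end{equation}
\end{proposition}

\begin{proof}
Let $S=\{s_0<\dots<s_n\}$ be a partition of $I$, and let $S'=S\cup\{-2u,2u\}$. We may take
\begin{equation}\label{eq:gS}
    g_S(x)=\iint g_{S'}(y,x,y+z)\,\varphi_{s_0+2u}(y-x_0)\,\varphi_{2u-s_n}(y+z-x_n)\dd y\dd z,
\end{equation}
because the right side is a version of the density and inherits the properties in (M). It is finite since a log-concave function grows at most exponentially.

Put $M=2Ku^2$ and $G(z)=g_{S'}(0,M,\dots,M,z)$. On $E_u$, we have $|H(s)-H(-2u)|\le M$ for $s\in S'$. Monotonicity of $g_{S'}$ therefore gives
\[
    \frac12\le\Pp(E_u)\le\int_{-M}^MG(z)\varphi_{4u}(z)\dd z\le\int_{-M}^MG(z)\dd z.
\]
Let $m\ge u^2$ and $\|x\|\le m$. If $y\le-m-M$, then $g_{S'}(y,x,y+z)\ge G(z)$. Restrict~\eqref{eq:gS} to $-m-M-1\le y\le-m-M$ and $|z|\le M$. Both variances there lie in $[u,3u]$, so
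\[
    g_S(x)\ge e^{-Cm^2/u}.
\]
This lower bound implies an upper bound. Indeed, by log-concavity,
\[
    1=\E g_S(W)\ge g_S(x)^{1/2}\,\E\bigl[g_S(2W-x)^{1/2}\bigr]
    \ge g_S(x)^{1/2}e^{-Cm^2/u}\,\Pp\Bigl(\sup_{|s|\le u}|W(s)|\le u^2\Bigr),
\]
and the last probability is bounded below. Thus, uniformly in $S$,
\begin{equation}\label{eq:two-sided}
    |\log g_S(x)|\le Cm^2/u,\qquad\|x\|\le m,\quad m\ge u^2.
\end{equation}
Taking $m=u^2$ and using concavity along rays from the origin, we obtain~\eqref{eq:growth} for $g_S$.

By~\eqref{eq:two-sided}, the concave functions $w\mapsto\log g_S(w|_S)$ are uniformly bounded on every ball of $C(I)$. They are therefore uniformly Lipschitz on every ball. Along dyadic partitions, $g_S(W)$ is a martingale, and~\eqref{eq:growth} dominates it by an integrable variable. It converges almost surely and in $L^1$, so its limit is the required density. Wiener measure has full support modulo constants. By equicontinuity, the convergence therefore holds at every $w\in C(I)$, and the limit $g_I$ has all the stated properties.
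\end{proof}

We record two identities. If $I\subset J$ and $\widehat w$ denotes the extension of $w\in C(I)$ to $J$ by independent Brownian motions, then
\begin{equation}\label{eq:consistent}
    g_I(w)=\E\,g_J(\widehat w).
\end{equation}
By (S), the increments of $H(t+\cdot)$ and of $H-t\iota$ have the same law. The Cameron--Martin formula then gives
\begin{equation}\label{eq:shear}
    g_{I+t}\bigl(w(\cdot-t)\bigr)=g_I(w+t\iota)\exp\bigl(-t\Delta_Iw-t^2|I|/2\bigr).
\end{equation}
Both identities hold for almost every $w$, and hence, by continuity and~\eqref{eq:growth}, for every $w$.

\begin{remark}
For the Airy line ensemble, Dauvergne~\citep{Dauvergne} has obtained much finer estimates of the Wiener density. Proposition~\ref{prop:density} gives bounds that are uniform over the class $\Cl(1,\frac12)$.
\end{remark}

\section{Bessel bridges and strict curvature}\label{sec:bessel}

Let $(R(s))_{s\ge0}$ and $(R(-s))_{s\ge0}$ be independent three-dimensional Bessel processes started at zero. For $t\in\R$ and $I=[-u,v]$ with $u,v>0$, define measures $N_t^I$ and $\nu_t^I$ on $C(I)$ by
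\begin{equation}\label{eq:N-def}
    \int\Phi\dd N_t^I
    :=\E\left[\Phi(t\iota-R)\,\frac{\exp(t\Delta_IR-t^2|I|/2)}{2R(-u)R(v)}\right],
    \qquad \dd\nu_t^I:=g_I\dd N_t^I.
\end{equation}
They are finite by~\eqref{eq:growth}, the Cauchy--Schwarz inequality, and $\E R(s)^{-2}=1/|s|$. Under either measure, $w$ denotes the path and $R=t\iota-w$. We need two descriptions of $N_t^I$.

First, the pair $(r,r')=(R(-u),R(v))$ has density
\begin{equation}\label{eq:endpoints}
    \frac{rr'}{\pi(uv)^{3/2}}\exp\left(-\frac{(r+tu)^2}{2u}-\frac{(r'-tv)^2}{2v}\right),\qquad r,r'>0.
\end{equation}
Given this pair, the two halves of $R$ are independent Bessel bridges. By rotation invariance, they can be written as
\begin{equation}\label{eq:bridges}
    R(-s)=\Bigl|b(s)+\frac su\,r\,\mathbf e\Bigr|\quad(0\le s\le u),
    \qquad
    R(s)=\Bigl|b'(s)+\frac sv\,r'\mathbf e\Bigr|\quad(0\le s\le v).
\end{equation}
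Here $\mathbf e\in\R^3$ is a fixed unit vector, and $b,b'$ are independent Brownian bridges in $\R^3$ from zero to zero.

Second, if $I\subset J$, then
\begin{equation}\label{eq:extend}
    \int\Phi\dd N_t^J
    =\int\E\bigl[\Phi(\widehat w)\,\ind\{\widehat w<t\iota\text{ on }J\setminus I\}\bigr]\,N_t^I(\mathrm dw).
\end{equation}
Indeed, a Bessel process started at $r>0$ and weighted by $r$ divided by its final value is a Brownian motion killed at zero. The exponential in~\eqref{eq:N-def} then removes the drift from $t\iota-R$.

By~\eqref{eq:consistent} and~\eqref{eq:extend},
\begin{equation}\label{eq:restrict}
    \nu_t^J(w|_I\in\cdot)\le\nu_t^I,\qquad I\subset J.
\end{equation}
Write $\nu_t^L$ for $\nu_t^{[-L,L]}$, let $f_L(t)$ be its total mass, and set
\[
    \mu_t^L:=\frac{\nu_t^L}{f_L(t)},\qquad f(t):=\lim_{L\to\infty}f_L(t).
\]
The limit is decreasing by~\eqref{eq:restrict}.

\begin{lemma}\label{lem:palm}
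The process $H$ has an almost surely unique maximizer $Z$, and $f$ is a density of $Z$.
\end{lemma}

\begin{proof}
Let $\theta$ be the maximizer of $W$ on $[-n,n]$. It has the arcsine law. Given $\theta$, the two sides of $W(\theta)-W(\theta+\cdot)$ are independent Brownian meanders~\citep{Denisov}. A meander of length $v$ has density $\sqrt{\pi v/2}\,/R(v)$ with respect to the Bessel process~\citep{Imhof}. Hence
\[
    \E\,\Phi\bigl(\theta,W(\theta+\cdot)-W(\theta)\bigr)
    =\int_{-n}^n\E\left[\frac{\Phi(t,-R)}{2R(-n-t)R(n-t)}\right]\dd t,
\]
where the path on the right is restricted to $[-n-t,n-t]$.

By absolute continuity, $H$ has a unique maximizer $Z_n$ on $[-n,n]$. Insert $g_{[-n,n]}$ in the last display and use~\eqref{eq:shear}. This shows that the density of $Z_n$ at $t$ is the total mass of $\nu_t^{[-n-t,\,n-t]}$, which decreases to $f(t)$ by~\eqref{eq:restrict}. By~\eqref{eq:tail}, almost surely $Z_n$ is the unique global maximizer for all large $n$. Dominated convergence on bounded sets completes the proof.
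\end{proof}

The next proposition separates an explicit strictly log-concave factor from the rest of the profile.

\begin{proposition}[Bessel factorization]\label{prop:factor}
Let $0<\ell<L$. Under $\nu_t^L$, the variable $R(-\ell)$ has density
\begin{equation}\label{eq:factor}
    p(t,r)=r\exp\left(-\frac{(r+t\ell)^2}{2\ell}\right)\Lambda(t,r),\qquad r>0,
\end{equation}
where $\Lambda$ is positive, finite and jointly log-concave on $\R\times(0,\infty)$. In particular, $f_L$ and $f$ are log-concave.
\end{proposition}

\begin{proof}
Apply~\eqref{eq:endpoints}--\eqref{eq:extend} with $I=[-\ell,L]$ and $J=[-L,L]$. This gives~\eqref{eq:factor} with
\[
    \Lambda(t,r)=\frac1{\pi(\ell L)^{3/2}}\int_0^\infty r'e^{-(r'-tL)^2/(2L)}\,
    \E\bigl[g_J(w_\zeta)\,\ind\{w_\zeta<t\iota\text{ on }[-L,-\ell]\}\bigr]\dd r'.
\]
Here $\zeta=(t,r,r',b,b',B)$, where $B$ is a further independent Brownian motion, and
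\[
    w_\zeta(s)=
    \begin{cases}
    -t\ell-r+B(-\ell-s), & -L\le s\le-\ell,\\
    ts-\bigl|b(-s)+(|s|/\ell)\,r\,\mathbf e\bigr|, & -\ell\le s\le0,\\
    ts-\bigl|b'(s)+(s/L)\,r'\mathbf e\bigr|, & 0\le s\le L.
    \end{cases}
\]
The function $\Lambda$ is positive because $g_J$ is, and it is finite by~\eqref{eq:growth}.

On the convex set $\{r,r'>0\}$, the map $\zeta\mapsto w_\zeta(s)$ is concave for every $s$. It is affine for $s\le-\ell$ and for $s=L$. Thus, if $\zeta=\lambda\zeta_1+(1-\lambda)\zeta_2$ with $0<\lambda<1$, the function
\[
    w_\zeta-\lambda w_{\zeta_1}-(1-\lambda)w_{\zeta_2}
\]
is nonnegative and vanishes at $\pm L$. By~\eqref{eq:monotone} and the log-concavity of $g_J$,
\[
    g_J(w_\zeta)\ge g_J\bigl(\lambda w_{\zeta_1}+(1-\lambda)w_{\zeta_2}\bigr)
    \ge g_J(w_{\zeta_1})^\lambda g_J(w_{\zeta_2})^{1-\lambda}.
\]
The indicator in $\Lambda$ is that of a convex set of $\zeta$. The whole integrand is therefore log-concave in $\zeta$.

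Now replace $b,b',B$ by their piecewise linear interpolations on finite grids. Pr\'ekopa's theorem shows that the resulting integral is log-concave in $(t,r)$. As the mesh tends to zero, this integral converges to $\Lambda(t,r)$ by dominated convergence. Here we use the continuity of $g_J$, the bound~\eqref{eq:growth}, and the fact that $\min_{[-L,-\ell]}(t\iota-w_\zeta)\ne0$ almost surely. Hence $\Lambda$ is log-concave. So are the marginal $f_L(t)=\int_0^\infty p(t,r)\dd r$ and the limit $f$.
\end{proof}

\begin{corollary}\label{cor:curvature}
Let $0<\ell<L$ and $\rho,\delta>0$. If $\mu_t^L(R(-\ell)\le\rho)\ge\delta$ for all $t$ in an open interval, then on that interval
\begin{equation}\label{eq:curvature}
    -(\log f_L)''\ge\frac{\delta\,\ell^2}{\rho^2+\ell}.
\end{equation}
\end{corollary}

\begin{proof}
Let $U(t,r)=-\log r+(r+t\ell)^2/(2\ell)$, so that $p=e^{-U}\Lambda$. The function $U$ is convex. By the Cauchy--Schwarz inequality, its second derivative in any direction $(1,z)$ satisfies
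\begin{equation}\label{eq:hessian}
    \frac{z^2}{r^2}+\frac{(z+\ell)^2}{\ell}\ge\frac{\ell^2}{r^2+\ell}.
\end{equation}
Put $k=\ell^2/(\rho^2+\ell)$, and let $t\pm\varepsilon$ lie in the interval. Let $r_\pm\colon(0,1)\to(0,\infty)$ be the quantile functions of $R(-\ell)$ under $\mu^L_{t\pm\varepsilon}$. Since $p$ is positive and continuous, they are $C^1$ and
\[
    p(t\pm\varepsilon,r_\pm(q))\,r_\pm'(q)=f_L(t\pm\varepsilon).
\]
By assumption, $r_\pm(q)\le\rho$ for $q<\delta$. With $\bar r=(r_++r_-)/2$, Proposition~\ref{prop:factor} and~\eqref{eq:hessian} give
\[
    p(t,\bar r(q))\ge\sqrt{p(t+\varepsilon,r_+(q))\,p(t-\varepsilon,r_-(q))}\;
    \exp\bigl(\tfrac12k\varepsilon^2\,\ind\{q<\delta\}\bigr).
\]
Multiply by $\bar r'\ge\sqrt{r_+'r_-'}$, integrate over $q$, and apply Jensen's inequality. We obtain
\[
    f_L(t)\ge\sqrt{f_L(t+\varepsilon)f_L(t-\varepsilon)}\;e^{\delta k\varepsilon^2/2}.
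\]
The continuous function $-\log f_L(t)-\delta kt^2/2$ is therefore midpoint convex, and hence convex.
\end{proof}

\begin{remark}
The last proof is the classical transport proof of the Pr\'ekopa--Leindler inequality, with the gain from~\eqref{eq:hessian} retained. For smooth integrands, a bound of this kind is due to Brascamp and Lieb~\citep[Theorem~4.2]{BL}. The factor $r$ in~\eqref{eq:factor} is essential, since the Gaussian factor alone is constant in the direction $(1,-\ell)$.
\end{remark}

\section{The tent inequality and the tails}\label{sec:tent}

We begin with three rough estimates.

\begin{lemma}\label{lem:rough}
There are absolute constants $C,t_0,K_1$ with the following properties.
\begin{enumerate}
\item[(i)] If $u\ge1$ and $|t|\le u$, then $f(t)\ge e^{-Cu^3}$.
\item[(ii)] If $t\ge t_0$ and $x>0$, then $f(t+x)\le e^{-xt^2/200}f(t)$.
\item[(iii)] If $1\le u\le L$, $|t|\le u$ and $0<|s|\le u$, then
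$\mu_t^L\bigl(R(s)>K_1\sqrt{|s|u^3}\bigr)\le1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h(s)=3Ku\,(u-|s-2u|)_+$. On $E_u$, the function $H+h$ is at least $2Ku^2$ at $2u$ and at most $Ku^2$ outside $[u,3u]$. For $n\ge3u$, the Cameron--Martin formula and the inequality $g_{[-n,n]}(W+h)\ge g_{[-n,n]}(W)$ give
\[
    \Pp(Z_n\in[u,3u])
    \ge\E\Bigl[\ind_{E_u}\exp\Bigl(-3Ku\bigl(2H(2u)-H(u)-H(3u)\bigr)-9K^2u^3\Bigr)\Bigr]
    \ge\tfrac12e^{-21K^2u^3}.
\]
Letting $n\to\infty$, we find a point of $[u,3u]$ at which $f\ge e^{-Cu^3}$. The same argument gives such a point in $[-3u,-u]$. Log-concavity extends the bound to all points in between.

(ii) Put $V=-\log f$, which is finite and convex, and let $t\ge2$. Since $H(Z)\ge0$, the bound~\eqref{eq:tail} provides $t_1\in[t/2,t]$ with $V(t_1)\ge t^3/128-C$. Also $V(0)\le C$ by (i). For $t$ larger than an absolute constant,
\[
    \frac{V(t+x)-V(t)}x\ge\frac{V(t_1)-V(0)}{t_1}\ge\frac{t^2}{200}.
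\]

(iii) By~\eqref{eq:restrict}, \eqref{eq:N-def} and~\eqref{eq:growth},
\[
    \nu_t^L(R(s)>y)\le\E\left[\frac{e^{Cu^3+Cu\|R\|}\,\ind\{R(s)>y\}}{R(-u)R(u)}\right],
\]
where the norm is taken over $[-u,u]$. For the Bessel process,
\[
    \E\bigl(R(-u)R(u)\bigr)^{-2}=u^{-2},\qquad
    \E e^{\lambda\|R\|}\le Ce^{C\lambda^2u},\qquad
    \Pp(R(s)>y)\le Ce^{-y^2/(4|s|)}.
\]
H\"older's inequality with exponents $2,4,4$ now gives $\nu_t^L(R(s)>y)\le\exp(Cu^3-y^2/(16|s|))$. Divide by $f_L(t)\ge f(t)\ge e^{-Cu^3}$, and take $y=K_1\sqrt{|s|u^3}$ with $K_1$ large.
\end{proof}

Part (iii) and Corollary~\ref{cor:curvature} already give positive curvature on compact sets. In the tails, the bound on $R(-\ell)$ must be reduced from $\sqrt{\ell u^3}$ to $\sqrt\ell$. For $x>0$, consider the event
\[
    A:=\{R(-v)\ge xv\text{ for all }v\in[\ell,L]\}.
\]
The next lemma shows that on $A$ the maximizer can be moved from $t$ to $t+x$ at a controlled cost. The one after it shows that off $A$ the variable $R(-\ell)$ is likely to be small.

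\begin{lemma}[Tent inequality]\label{lem:tent}
For $t\in\R$, $x>0$ and $0<3\ell\le L$,
\begin{equation}\label{eq:tent}
    \frac{f_L(t+x)}{f_L(t)}\ge\int_A\exp\Bigl(-x\bigl(R(-\ell)+R(3\ell)\bigr)-2x^2\ell\Bigr)\dd\mu_t^L.
\end{equation}
\end{lemma}

\begin{proof}
Let $I=[-\ell,\ell]$ and $J=[-L,L]$. Define
\[
    h(s)=x\,(2\ell-|s-\ell|)_+,\qquad w^*=w+h-x\ell,
\]
so that $w^*=w+x\iota$ on $I$. Directly from~\eqref{eq:N-def},
\[
    \int\Phi\dd N_{t+x}^I=\int\Phi(w+x\iota)\,e^{-x\Delta_Iw-x^2\ell}\dd N_t^I.
\]
Let $\widehat N_t$ be the measure on $C(J)$ obtained by extending paths under $N_t^I$ by independent Brownian motions. Outside $I$, the function $h$ has slope $-x$ on $[\ell,3\ell]$ and slope zero elsewhere. Combining the last display with the Cameron--Martin formula on $[\ell,3\ell]$ gives
\begin{equation}\label{eq:change}
    \int\Phi\dd\widehat N_{t+x}
    =\int\Phi(w^*)\exp\Bigl(-x\bigl(2w(\ell)-w(-\ell)-w(3\ell)\bigr)-2x^2\ell\Bigr)\dd\widehat N_t.
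\end{equation}
Take $\Phi(w)=g_J(w)\ind\{w<(t+x)\iota\text{ on }J\setminus I\}$. By~\eqref{eq:extend}, the left side is $f_L(t+x)$.

On the right side, keep only the paths that lie in $A$ and satisfy $w<t\iota$ on $J\setminus I$. For such a path,
\begin{align*}
    w^*(s)&\le w(s)+x\ell<(t+x)s, && s>\ell,\\
    w^*(s)&=ts-R(s)-x\ell<(t+x)s, && s<-\ell.
\end{align*}
Thus $\Phi(w^*)=g_J(w^*)\ge g_J(w)$ by~\eqref{eq:monotone}. Finally,
\[
    2w(\ell)-w(-\ell)-w(3\ell)=R(-\ell)+R(3\ell)-2R(\ell)\le R(-\ell)+R(3\ell).
\]
Inserting these bounds in~\eqref{eq:change} and using~\eqref{eq:extend} again proves~\eqref{eq:tent}.
\end{proof}

\begin{lemma}\label{lem:contact}
For $t\in\R$, $x>0$ and $0<\ell<L$,
\[
    \mu_t^L\bigl(R(-\ell)\le x\ell+3\sqrt\ell\bigr)\ge\tfrac23\,\mu_t^L(A^c).
\]
\end{lemma}

\begin{proof}
Fix $v\in[\ell,L]$, and let $\mathcal F_v$ be generated by $R$ outside $(-v,0)$. We claim that
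\begin{equation}\label{eq:domination}
    \mu_t^L\Bigl(R(-\ell)>\frac\ell v\,R(-v)+3\sqrt\ell\Bigm|\mathcal F_v\Bigr)\le\frac13.
\end{equation}
This is trivial for $v=\ell$, so let $v>\ell$. By~\eqref{eq:N-def}, the conditional law of $R$ on $[-v,0]$ is that of a Bessel bridge reweighted by $G(R)=g_{[-L,L]}(t\iota-R)$. For the unweighted bridge, \eqref{eq:domination} follows from~\eqref{eq:bridges}, the bound $\E|b(\ell)|^2\le3\ell$, and Markov's inequality.

By~\eqref{eq:monotone}, $G$ is a nonincreasing functional of the bridge. Given $R(-\ell)=r$, the unweighted bridge consists of two independent Bessel bridges that run from $r$ to fixed terminal values. These are stochastically increasing in $r$, as one sees by merging two copies when they first meet. Hence the conditional mean of $G$ given $R(-\ell)=r$ is nonincreasing in $r$. Reweighting a law on $\R$ by a nonincreasing function cannot increase its upper tails, and~\eqref{eq:domination} follows.

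Now let $D\subset[\ell,L]$ be finite. The event that $v$ is the largest element of $D$ with $R(-v)<xv$ belongs to $\mathcal F_v$. Applying~\eqref{eq:domination} on these disjoint events and summing gives
\[
    \mu_t^L\bigl(R(-\ell)\le x\ell+3\sqrt\ell\bigr)\ge\tfrac23\,\mu_t^L\bigl(R(-v)<xv\text{ for some }v\in D\bigr).
\]
Let $D$ increase to a dense set and use the continuity of $R$.
\end{proof}

\begin{proposition}\label{prop:tail}
There are absolute constants $\eta\in(0,\frac13)$ and $u_0\ge1/\eta$ such that the following holds. If $u\ge u_0$ and $\ell=\eta u$, then for all sufficiently large $L$,
\[
    \mu_t^L\bigl(R(-\ell)\le4\sqrt\ell\bigr)\ge\frac13,\qquad u/2\le t\le u.
\]
\end{proposition}

\begin{proof}
Choose $\eta\in(0,\frac13)$ with $3K_1\sqrt\eta\le1/1600$. Assume that $u\ge\max\{2t_0,1/\eta\}$, and take $x=1/u$. The convex functions $-\log f_L$ converge pointwise to the finite function $-\log f$, so they converge locally uniformly. By Lemma~\ref{lem:rough}(ii), for large $L$,
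\[
    \frac{f_L(t+x)}{f_L(t)}\le2e^{-u/800},\qquad u/2\le t\le u.
\]
By Lemma~\ref{lem:rough}(iii) and the choice of $\eta$, the event
\[
    A':=\{R(-\ell)+R(3\ell)\le u^2/1600\}
\]
has $\mu_t^L$-probability at least $3/4$. Since $2x^2\ell\le1$, the tent inequality yields
\[
    \mu_t^L(A\cap A')\le2e^{-u/800}\,e^{u/1600+1}.
\]
The right side is at most $1/4$ once $u$ exceeds an absolute constant, and then $\mu_t^L(A^c)\ge1/2$. Since $x\ell=\eta\le\sqrt\ell$, Lemma~\ref{lem:contact} completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The process $s\mapsto(H(\xi s)-H(0))/(\sigma\sqrt\xi)$ belongs to $\Cl(1,\frac12)$, so it suffices to treat the setting of the previous sections. Lemma~\ref{lem:palm} gives uniqueness of the maximizer and identifies its density as $f$. Lemma~\ref{lem:rough}(i) gives~\eqref{eq:main-lower}. Being positive, finite and log-concave, $f$ is continuous. Since $\log f_L\to\log f$ locally uniformly, lower bounds on $-(\log f_L)''$ that hold for all large $L$ pass to $\kappa_f$.

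Apply Corollary~\ref{cor:curvature} with $\ell=1$, $\rho=K_1u_0^{3/2}$ and $\delta=7/8$, as permitted by Lemma~\ref{lem:rough}(iii). This gives
\begin{equation}\label{eq:bulk}
    \kappa_f\ge\frac7{8(K_1^2u_0^3+1)}\qquad\text{on }(-u_0,u_0).
\end{equation}
For $u\ge u_0$, Proposition~\ref{prop:tail} permits $\ell=\eta u$, $\rho=4\sqrt\ell$ and $\delta=1/3$. Hence $\kappa_f\ge\eta u/51$ on $(u/2,u)$. The reflected process $H(-\cdot)$ also belongs to $\Cl(1,\frac12)$, so
\begin{equation}\label{eq:tails}
    \kappa_f(t)\ge\frac{\eta|t|}{51},\qquad|t|>u_0/2.
\end{equation}
The open sets in~\eqref{eq:bulk} and~\eqref{eq:tails} cover $\R$, which proves~\eqref{eq:main}.
\end{proof}

It remains to check that the KPZ profiles satisfy the hypotheses.

\begin{lemma}\label{lem:examples}
The process $\Airy(s)-s^2$ belongs to $\Cl(2,1)$, and $\mathcal H_T$ belongs to $\Cl(1,\frac1{2T})$. If $H_i\in\Cl(\sigma_i^2,a_i)$, $i=1,2$, are independent, then $H_1+H_2\in\Cl(\sigma_1^2+\sigma_2^2,a_1+a_2)$.
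\end{lemma}

\begin{proof}
Let $H$ be one of the first two processes. Condition (S) holds because $\Airy$ and $\mathcal H_T(s)+s^2/(2T)$ are stationary~\citep{PS02,ACQ} and have log-concave, hence integrable, marginals~\citep{Wu}.

By Corwin and Hammond~\citep{CH14,CH16}, $H$ is the top curve of the parabolic Airy line ensemble or of the KPZ line ensemble. Let $\widetilde H$ be the second curve. Given $\widetilde H$ and the values of $H$ outside $(s_0,s_n)$, the law of $H$ on $[s_0,s_n]$ is that of a Brownian bridge of rate $\sigma^2$, reweighted by
\[
    \ind\{H>\widetilde H\text{ on }[s_0,s_n]\}
    \qquad\text{or}\qquad
    \exp\Bigl(-\int_{s_0}^{s_n}e^{\widetilde H(s)-H(s)}\dd s\Bigr),
\]
respectively. Applied on a larger interval, this shows that $g_S$ exists. Both weights are nondecreasing in $H$. Given its values on $S$, a Brownian bridge is their linear interpolation plus independent bridges. Averaging therefore produces a version of $g_S$ that is nondecreasing in $x_1,\dots,x_{n-1}$.

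Wu~\citep[Sections~1.1 and~2]{Wu} showed that both ensembles, normalized to rate one, are weak limits of independent Brownian motions or bridges with deterministic shifts, reweighted by log-concave functionals. By~\citep[Lemma~2.4]{Wu} and Pr\'ekopa's theorem, the increments of $H$ on $S$ are then a weak limit of vectors that have log-concave densities with respect to the increments of $\sigma W$. Log-concave densities that converge weakly to a density also converge almost everywhere~\citep[Proposition~2]{CuleSamworth}. Taking a lower limit, we obtain a log-concave version of $g_S$.

Set this version to zero outside the interior $O$ of its support. It is then positive and continuous on the convex set $O$. Let $h\ge0$ with $h_0=h_n=0$. The first version shows that $g_S(x+h)\ge g_S(x)$ for almost every $x$. If $x\in O$, then almost every point near $x+h$ lies in $O$, so $x+h\in O$ by convexity, and the inequality holds at $x$ by continuity. Outside $O$ it is trivial. This proves (M).

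For the sum, (S) is clear. Let $W_1,W_2$ be independent Brownian motions, and put $Y=\sigma_1W_1+\sigma_2W_2$ and $\alpha=\sigma_1^2/(\sigma_1^2+\sigma_2^2)$. The Gaussian process $D=\sigma_1W_1-\alpha Y$ is independent of $Y$. The density for $H_1+H_2$ is therefore
\[
    g_S(x)=\E\bigl[g_S^{(1)}(\alpha x+D)\,g_S^{(2)}((1-\alpha)x-D)\bigr].
\]
It is finite, nondecreasing in $x_1,\dots,x_{n-1}$, and log-concave by Pr\'ekopa's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:examples} and Theorem~\ref{thm:general}. For $\fend$, the profile lies in $\Cl(2,1)$, and the scale $\xi=2^{-1/3}$ affects only the constants. Since $\sqrt2\,W\in\Cl(2,0)$, the profile for $\fkpz$ lies in $\Cl(4,1)$, so $\xi=1$. By Brownian scaling, $\gamma^{1/3}\Airy(\gamma^{-2/3}x)-x^2/\gamma$ lies in $\Cl(2,1/\gamma)$. The profile in~\eqref{eq:geodesic} thus lies in $\Cl(4,1/(\gamma(1-\gamma)))$, so $\xi=(\gamma(1-\gamma))^{2/3}$. For $\mathcal H_T$, we have $\xi=T^{2/3}$. This proves~\eqref{eq:main} and~\eqref{eq:main-lower} in all four cases.

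Finally, a superlinear lower bound on $\kappa_f$ would give $-\log f(x)/|x|^3\to\infty$, which contradicts~\eqref{eq:main-lower}.
\end{proof}

\begin{remark}[Relation to Chernoff's density]
The process $W(s)-s^2$ belongs to $\Cl(1,1)$, because its Cameron--Martin density is log-affine and increasing in the interior values. Theorem~\ref{thm:general} therefore contains the strong log-concavity of Chernoff's density, although it does not recover the explicit constant in the bound $\kappa_f(x)>4|x|$ of~\citep{ZZ}.
\end{remark}

\end{document}
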